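# Quantum symmetry of circulant and Paley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which circulant graphs, of any order, have quantum symmetry: exactly those with two non-trivial automorphisms of disjoint support. We also show that the cyclotomic scheme of a proper multiplicative subgroup of a finite field never has quantum symmetry. This is a quantum version of the Carlitz–McConnel theorem, and it covers all Paley graphs and Paley tournaments. Both proofs follow the strategy by which Chirvasitu, Sołtan and Wasilewski proved generic quantum graphs rigid: build canonical invariants, then certify rigidity at a degenerate member of a family. Here the degenerate member is the reduction of the invariants modulo a prime.

*Key words:* circulant graph; cyclotomic scheme; magic unitary; Paley graph; quantum automorphism group; Schur ring; specialization

MSC 2020: 20G42; 46L67; 05C25; 05E30; 11T22

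**Contents.** Introduction · 1. Invariants of three points · 2. Specialization to characteristic $p$ · 3. Circulant graphs · 4. Finite fields

## Introduction

The quantum automorphism group of a finite graph [Ba] can be larger than its automorphism group. For random graphs both are trivial [LMR], and the same holds for generic quantum graphs [CSW]. The question is harder for highly symmetric graphs, whose vertices no invariant can tell apart.

Graphs here are finite, and may be directed and edge-coloured.

**Definition 0.1.** A *magic unitary* is a square matrix $u=(u_{xa})$ of projections in a unital $C^*$-algebra, with all row and column sums equal to $1$. It is a magic unitary *of a graph* if it commutes with the adjacency matrix of each colour. The graph has *quantum symmetry* if one of its magic unitaries has two non-commuting entries.

**Remark 0.2.** A scalar matrix $B$ commutes with $u$ if and only if
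$$u_{xa}u_{yb}=0\quad\text{whenever }B(x,y)\ne B(a,b).$$
Such matrices therefore form an algebra that contains the all-ones matrix $J$ and is closed under transposition and entrywise products.

Call two automorphisms $g,h$ *disjoint* if they are non-trivial and have disjoint supports. They produce quantum symmetry [Sc1]: for non-commuting projections $P,Q$, take $u=I\otimes1+(g-I)\otimes P+(h-I)\otimes Q$. The converse fails for general graphs [DRS].

**Definition 0.3.** A *circulant* is a graph on $\mathbb Z/n$ invariant under translations. For a finite commutative ring $R$ and $K\le R^\times$, the *cyclotomic scheme* $\mathrm{Cyc}(R,K)$ gives the pair $(x,y)$ the colour $K(y-x)$.

When $q$ is odd and $K\le\mathbb F_q^\times$ is the group of squares, this is the Paley graph or tournament, together with its complement.

The problem of deciding which circulants have quantum symmetry goes back to Banica, Bichon and Chenevier [BBC]. Earlier work includes the following.

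- A circulant of prime order $p$ with $k$ multipliers has no quantum symmetry if $p>6^{\varphi(k)}$ [BBC]. Paley graphs, where $k=(p-1)/2$, lie far outside this range.
- Small vertex-transitive graphs are treated in [BB, Ch]. The Paley graphs of orders $9$, $13$ and $17$ have no quantum symmetry [Ch, Sc2].
- The closest work is Marashdeh's [Ma], on circulants of prime order. It attaches a module to two base points, deduces the absence of quantum symmetry when that module is full, and proves an all-or-nothing alternative in this setting.

We settle the problem for all orders.

**Theorem 0.4.** *A circulant has quantum symmetry if and only if it has two disjoint automorphisms. If it has no quantum symmetry, all its automorphisms are affine maps of $\mathbb Z/n$.*

In prime order this gives a quantum form of Burnside's theorem.

**Corollary 0.5.** *Let $p$ be prime. A quantum permutation group of degree $p$ that contains a $p$-cycle is either doubly transitive or a classical subgroup of $\mathrm{AGL}_1(\mathbb F_p)$. In particular, a vertex-transitive simple graph of order $p$ has quantum symmetry if and only if $p\ge5$ and it is complete or empty.*

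Here doubly transitive means that only the span of $I$ and $J$ commutes with the defining magic unitary.

Carlitz [Ca] and McConnel [Mc] showed that the automorphisms of $\mathrm{Cyc}(\mathbb F_q,K)$ are semi-affine for $K\neq\mathbb F_q^\times$. There are no further quantum automorphisms.

**Theorem 0.6.** *For every finite field $\mathbb F_q$ and every proper subgroup $K<\mathbb F_q^\times$, the scheme $\mathrm{Cyc}(\mathbb F_q,K)$ has no quantum symmetry. In particular, no Paley graph or Paley tournament has quantum symmetry.*

Prime orders are where this paper overlaps with [Ma]. I know of no earlier result covering circulants of arbitrary order, or Paley graphs over arbitrary finite fields.

The method adapts the two steps of [CSW]. There, an invariant built from the graph, the degree matrix, diagonalizes the quantum action. Rigidity is then verified at degenerate points of a Grassmannian and passed to the generic point. Here, invariants of three points form a commutative algebra diagonalized by multiplicative characters. We view that algebra as the generic fibre of a family over the $p$-adic integers and verify rigidity on the special fibre. We use the strategy of [CSW], not its theorems.

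Polynomials modulo $p$ also appear in proofs of the classical theorems [BL, Mü], and the multiplicative group is used to study cyclotomic schemes in [EP]. Those arguments multiply functions pointwise. That operation is not available on quantum invariants of three points, and Section 4 is needed to do without it.

## 1. Invariants of three points

Fix $R$ and $K$. Let $\mathcal F_l$ be the space of functions $F:R^l\to\mathbb Q$ such that
$$\sum_{x\in R^l}F(x)\,u_{x_1a_1}\cdots u_{x_la_l}=F(a)\,1\tag{1.1}$$
for all $a\in R^l$ and all magic unitaries $u$ of $\mathrm{Cyc}(R,K)$. Constants qualify. By Remark 0.2, so does $g(y-x)$ for every $K$-invariant $g$.

We begin with the standard closure properties (cf. [Ba]).

**Lemma 1.1.** *The spaces $\mathcal F_l$ are closed under tensor products, summation over a variable, identification of two adjacent variables, and reversal and cyclic rotation of the variables.*

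*Proof.* For the first four, respectively multiply two instances of (1.1), sum over $a_i$, set $a_i=a_{i+1}$, and take adjoints. For rotation, multiply (1.1) by $u_{ya_1}$ on the left and by $u_{yb}$ on the right, then sum over $a_1$ and $y$. ∎

It follows that $\mathcal F_3$ is stable under all permutations of the variables, and under multiplication by a $K$-invariant function of the difference of two variables. It is also closed under
$$(F,G)\longmapsto\sum_wF(x,y,w)\,G(x,w,z).\tag{1.2}$$

For $f,g:R\to\mathbb Q$ put
$$\tau f(\lambda)=f(1-\lambda),\qquad \iota f(\lambda)=\begin{cases}f(\lambda^{-1})&\lambda\in R^\times\\0&\text{otherwise,}\end{cases}\qquad (f\star g)(\lambda)=\sum_{w\in R^\times}f(w)g(\lambda/w).$$

**Definition 1.2.** A *ratio algebra* for $(R,K)$ is a subspace $\mathcal M\le\mathbb Q^R$ that contains $1$ and is closed under

- $\tau$, $\iota$ and $\star$;
- multiplication by $K$-invariant functions;
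- additive convolution with the indicator function of any ideal.

Such a space contains the point masses $\delta_0$ and $\delta_1=\tau\delta_0$. It is also closed under multiplication by $g(1-\lambda)$ for $K$-invariant $g$.

Define $\tilde f(x,y,z)=f\big(\frac{z-x}{y-x}\big)$ if $y-x\in R^\times$, and $\tilde f(x,y,z)=0$ otherwise.

**Proposition 1.3.** *The space $\mathcal M(R,K)=\{f:\tilde f\in\mathcal F_3\}$ is a ratio algebra.*

*Proof.* We first show that $f=F(0,1,\cdot)$ belongs to $\mathcal M(R,K)$ for every $F\in\mathcal F_3$. The maps $x\mapsto kx+t$ with $k\in K$ are scalar magic unitaries of the scheme, so they preserve $F$. Hence
$$\tilde f(x,y,z)\,1_K(y-x)=F(x,y,z)\,1_K(y-x)\in\mathcal F_3.$$
Multiplication by a unit $c$ permutes the colours, so it carries magic unitaries of the scheme to magic unitaries of the scheme. Thus $\mathcal F_3$ is stable under rescaling all variables by $c$. Summing the displayed function over rescalings by representatives of $R^\times/K$ gives $\tilde f\in\mathcal F_3$.

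Now evaluate the operations on $\mathcal F_3$ at $(0,1,\lambda)$. Exchanging $x,y$ gives $\tau$, and exchanging $y,z$ gives $\iota$. Formula (1.2) gives $\star$. With $G(x,w,z)=g(z-w)$ it gives additive convolution with any $K$-invariant $g$. Multiplication by $g(z-x)$ gives the remaining operation. ∎

Multiplying (1.1) on the left by $u_{xa}$ and on the right by $u_{zc}$ yields, for $F\in\mathcal F_3$,
$$\sum_yF(x,y,z)\,u_{xa}u_{yb}u_{zc}=F(a,b,c)\,u_{xa}u_{zc}.\tag{1.3}$$

**Lemma 1.4.** *Let $T\subseteq R^3$ have $1_T\in\mathcal F_3$, and suppose that any two coordinates of an element of $T$ determine it. If $(x,y,z)\in T$, then $u_{xa}$ and $u_{yb}$ commute for all $a,b$.*

*Proof.* Write $P=u_{xa}$, $Q=u_{yb}$ and $Z=u_{zc}$. Applying (1.3) to $1_T$ with its variables permuted gives $PZQ=1_T(a,b,c)PQ$. If no $c$ has $(a,b,c)\in T$, summing over $c$ gives $PQ=0$.

Otherwise fix such a $c$. By (1.3), in any product of $P,Q,Z$ taken once each, the middle factor can be deleted. Therefore
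$$PQ=PZQ=PZPQ=PQZPQ=PQPQ.$$
An idempotent contraction is self-adjoint, so $PQ=QP$. ∎

One further point mass now suffices for rigidity. For $R=\mathbb F_p$, compare [Ma].

**Proposition 1.5.** *The scheme $\mathrm{Cyc}(R,K)$ has no quantum symmetry in either of the following cases.*

1. *$R$ is a field and $\delta_c\in\mathcal M(R,K)$ for some $c\ne0,1$.*
2. *$R=\mathbb Z/n$ and $\delta_{-1}\in\mathcal M(R,K)$, and $1+n/2\notin K$ if $4\mid n$.*

*In case 2 every automorphism is affine.*

*Proof.* (1) Apply Lemma 1.4 to the support of $\tilde\delta_c$. Every pair $x\ne y$ occurs in it. Entries in the same row commute in any case.

(2) The space $\mathcal M(R,K)$ is stable under $\lambda\mapsto1-\lambda$. It is also stable under $\lambda\mapsto-\lambda$, which is the operation $\delta_{-1}\star(\cdot)$. So it is translation-invariant and contains every $\delta_\lambda$.

The set $T=\{(x,x+d,x+2d):x\in R,\ d\in K\}$ has indicator $\tilde\delta_2\cdot1_K(y-x)\in\mathcal F_3$. Suppose $d\ne d'$ in $K$ satisfy $2d=2d'$. Then $n$ is even and $d'=d(1+n/2)$. So $1+n/2\in K$, and since it is a unit, $4\mid n$. This is excluded, so Lemma 1.4 applies: $u_{xa}$ commutes with every $u_{x+1,b}$.

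For arbitrary $\lambda$ and $c$, (1.3) gives
$$u_{xa}\,u_{x+\lambda,c}\,u_{x+1,b}=\tilde\delta_\lambda(a,b,c)\,u_{xa}u_{x+1,b}.$$
Summing over $b$ shows that $u_{xa}u_{x+\lambda,c}$ is self-adjoint. Hence all entries commute.

Finally, an automorphism $g$ preserves each $\tilde\delta_\lambda$, so $g(\lambda)=g(0)+\lambda(g(1)-g(0))$. ∎

**Example 1.6.** The last hypothesis in case 2 is needed. For the $4$-cycle, $K=\{\pm1\}$ and $\delta_{-1}=1_K-\delta_1\in\mathcal M(R,K)$. Yet the $4$-cycle has disjoint automorphisms.

## 2. Specialization to characteristic $p$

Let $\mathcal M$ be a ratio algebra for $(\mathbb F_q,K)$, where $q=p^r$. Let $\mathbb Q_q$ be the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, and $\mathbb Z_q$ its ring of integers. Let $\omega:\mathbb F_q\to\mathbb Z_q$ be the Teichmüller lift.

The functions $\omega^a$ for $0\le a\le q-1$, with $\omega^0=1$, reduce to the monomials $\lambda^a$. They therefore form a $\mathbb Z_q$-basis of the $\mathbb Z_q$-valued functions on $\mathbb F_q$. Put $\widehat{\mathcal M}=\mathcal M\otimes\mathbb Q_q$.

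**Proposition 2.1.** *There is a partition of $\{0,\dots,q-1\}$ into "classes" $C$ such that the sums $\sum_{a\in C}\omega^a$ form a basis of $\widehat{\mathcal M}$. Let $\overline{\mathcal M}\le\mathbb F_p[\lambda]$ be the span of the polynomials $\sum_{a\in C}\lambda^a$.*

1. *The sets $\{0\}$ and $\{q-1\}$ are classes.*
2. *$\overline{\mathcal M}$ is closed under coefficientwise products, under the substitution $\tau:\lambda\mapsto1-\lambda$, and under the reversal $\rho:\lambda^a\mapsto\lambda^{q-1-a}$.*
3. *If $0<k<q-1$ is a multiple of $|K|$, then $\{k\}$ is a class. Moreover, $k-C$ is a union of classes for every class $C\subseteq[0,k]$.*
4. *If $c\in\mathbb F_q^\times$ and $a\mapsto c^a$ is constant on classes, then $\delta_c\in\mathcal M$.*

*Proof.* Under $\star$, the functions vanishing at $0$ form an algebra isomorphic to $\mathbb Q_q^{\,q-1}$. Its unit is $\delta_1$, and its minimal idempotents are $\omega^a/(q-1)$ for $1\le a\le q-1$. The elements of $\widehat{\mathcal M}$ vanishing at $0$ form a unital subalgebra. That subalgebra is therefore spanned by the sums over the blocks of a partition of $\{1,\dots,q-1\}$. Adjoin the block $\{0\}$. Since $\omega^{q-1}=1-\delta_0\in\widehat{\mathcal M}$, (1) follows.

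(2) Closure under coefficientwise products is clear. The class sums form a $\mathbb Z_q$-basis of the integral functions in $\widehat{\mathcal M}$, and $\tau$ preserves that lattice. Reducing modulo $p$ gives closure under $\tau$, because a polynomial of degree less than $q$ is determined by its values. Closure under $\rho$ follows from (1) and $\iota\omega^a=\omega^{q-1-a}$ for $0<a<q-1$.

(3) The function $\omega^k$ is $K$-invariant, so it lies in $\widehat{\mathcal M}$ and multiplies $\widehat{\mathcal M}$ into itself. Now use $\omega^k\cdot\iota\omega^a=\omega^{k-a}$ for $0<a<k$.

(4) We have $\delta_c=\frac1{q-1}\sum_{a=1}^{q-1}\omega(c)^{-a}\omega^a\in\widehat{\mathcal M}$. A rational vector in $\widehat{\mathcal M}$ lies in $\mathcal M$. ∎

Thus nothing is lost on the special fibre: $\overline{\mathcal M}$ determines $\widehat{\mathcal M}$. A *class function* will mean a function of $a$ that is constant on classes. The elements of $\overline{\mathcal M}$ are exactly the polynomials of degree less than $q$ whose coefficients form a class function.

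Over a prime field the special fibre leaves only two possibilities.

**Corollary 2.2.** *A ratio algebra over $\mathbb F_p$ is either $\mathrm{span}\{1,\delta_0,\delta_1\}$ or all of $\mathbb Q^{\mathbb F_p}$.*

*Proof.* Suppose its dimension exceeds $3$, so that $[1,p-2]$ contains at least two classes. Let $C$ be the one whose maximum $k$ is least. Then $k\le p-3$.

Put $f=\sum_{a\in C}\lambda^a$. The element $\tau f-(-1)^kf$ of $\overline{\mathcal M}$ has degree less than $k$, so it is constant. Its coefficient of $\lambda^{k-1}$ is $\pm(k+2\epsilon)$, where $\epsilon=1_C(k-1)$. This is non-zero modulo $p$, so $k=1$.

Hence $\lambda\in\overline{\mathcal M}$, and so
$$\tau\rho\lambda=(1-\lambda)^{p-2}=\sum_{a=0}^{p-1}(a+1)\lambda^a\in\overline{\mathcal M}.$$
These coefficients are pairwise distinct, so every class is a singleton. ∎

## 3. Circulant graphs

We first reduce Theorem 0.4 to cyclotomic schemes, and then to prime-power orders. Those are treated in §3.1.

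A *Schur ring* over $\mathbb Z/n$ is a unital algebra of circulant matrices that contains $J$ and is closed under transposition and entrywise products. It has a basis of matrices $1_B(y-x)$, where $B$ runs over a partition of $\mathbb Z/n$ into *basic sets*. We regard it as a coloured graph and use the following classification.

**Theorem 3.1** (Leung–Man [LM1, LM2]). *A Schur ring over a finite cyclic group $Z$ satisfies at least one of the following.*

- *(a) It is spanned by $I$ and $J$.*
- *(b) It is cyclotomic: its basic sets are the orbits of a subgroup of $\mathrm{Aut}(Z)$.*
- *(c) It is the tensor product of Schur rings over non-trivial subgroups $Z_1,Z_2$ with $Z=Z_1\times Z_2$.*
- *(d) There are subgroups $0\ne L\le U\ne Z$, both unions of basic sets, such that every basic set outside $U$ is a union of $L$-cosets.*

Write $\mathbb Z/n=\prod_pR_p$ with $R_p=\mathbb Z/p^{\nu_p}$. For $K\le(\mathbb Z/n)^\times$, let $K_p=K\cap R_p^\times$ be the subgroup of elements equal to $1$ at all other primes.

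**Definition 3.2.** The group $K$ is *reduced* if

- $1+p^{\nu_p-1}R_p\not\subseteq K_p$ whenever $\nu_p\ge2$;
- $K_p\ne R_p^\times$ whenever $\nu_p=1$ and $p\ge5$.

**Proposition 3.3.** *A Schur ring over $\mathbb Z/n$ without disjoint automorphisms is $\mathrm{Cyc}(\mathbb Z/n,K)$ for a reduced group $K$.*

*Proof.* We show by induction on $n$ that it is cyclotomic.

In case (a) we must have $n\le3$, and the ring is then cyclotomic. In case (c), disjoint automorphisms of a factor would give disjoint automorphisms of the product. So both factors are cyclotomic, and hence so is the product.

In case (d), translate one $U$-coset by a non-zero element of $L$ and fix all other points. This is an automorphism. Two different cosets give disjoint automorphisms, so (d) cannot occur.

It remains to check that $K$ is reduced. If the first condition fails at $p$, then (d) holds with $L=(n/p)\mathbb Z/n\mathbb Z$ and $U=p\mathbb Z/n\mathbb Z$. If the second fails, every permutation of the factor $R_p$ is an automorphism. As $p\ge5$, two of these are disjoint. ∎

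**Lemma 3.4.** *Let $\mathcal M$ be a ratio algebra for $(\mathbb Z/n,K)$, and write $\mathbb Z/n=R_p\times R'$. Then*
$$\mathcal M^{(p)}=\{f\in\mathbb Q^{R_p}:f\otimes\delta_1\in\mathcal M\}$$
*is a ratio algebra for $(R_p,K_p)$.*

*Proof.* Convolution with the ideal $0\times R'$ sends $f\otimes\delta_1$ to $f\otimes1$. Multiplication by $\tau(1\otimes\delta_0)=1\otimes\delta_1$ sends it back. So $f\in\mathcal M^{(p)}$ if and only if $f\otimes1\in\mathcal M$. This shows that $\mathcal M^{(p)}$ contains $1$ and is closed under $\tau$.

The operations $\iota$, $\star$ and convolution with ideals of $R_p$ act on functions $f\otimes\delta_1$ through the first factor. Finally, the orbit $K(x,1)$ meets $R_p\times\{1\}$ in $K_px\times\{1\}$. Multiplying by its indicator multiplies $f$ by $1_{K_px}$. ∎

**Proposition 3.5.** *If $R=\mathbb Z/p^\nu$ and $K$ is reduced, every ratio algebra for $(R,K)$ contains $\delta_{-1}$.*

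Granting this for now, we prove the first main result.

*Proof of Theorem 0.4.* Disjoint automorphisms give quantum symmetry by Remark 0.2. Conversely, suppose a circulant has none. Its adjacency matrices generate a Schur ring, which by Remark 0.2 has the same magic unitaries, and hence the same automorphisms. By Proposition 3.3 this ring is $\mathrm{Cyc}(\mathbb Z/n,K)$ with $K$ reduced.

Lemma 3.4 and Proposition 3.5 show that, for each $p\mid n$, the space $\mathcal M(\mathbb Z/n,K)$ contains the point mass at $(-1,1)\in R_p\times R'$. The $\star$-product of these point masses is $\delta_{-1}$. If $4\mid n$, then $1+n/2\notin K$ because $K$ is reduced. Proposition 1.5(2) completes the proof. ∎

*Proof of Corollary 0.5.* The scalar matrices commuting with the magic unitary also commute with the $p$-cycle, so they form a Schur ring over $\mathbb Z/p$. If it is not spanned by $I$ and $J$, Theorem 3.1 identifies it with $\mathrm{Cyc}(\mathbb F_p,K)$ for some $K\ne\mathbb F_p^\times$. This $K$ is reduced, so the preceding proof applies.

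For the last claim, every transitive group of degree $p$ contains a $p$-cycle. Complete and empty graphs have disjoint automorphisms exactly when they have at least four vertices. ∎

### 3.1. Prime-power orders

*Proof of Proposition 3.5.* Let $\mathcal M$ be the ratio algebra.

**Case $\nu=1$.** If $p\le3$ or $K=\{1\}$, the claim is immediate. Otherwise $1_K\in\mathcal M$ is non-constant on $\mathbb F_p\setminus\{0,1\}$, and Corollary 2.2 applies.

**Case $\nu\ge2$ and $p=2$.** The group $1+4R$ is either trivial or cyclic with unique involution $1+2^{\nu-1}$. So it meets $K$ trivially. Therefore $\delta_{-1}=1_{-K}\cdot\tau(1_{2R\setminus4R})\in\mathcal M$.

**Case $\nu\ge2$ and $p$ odd.** The cyclic group $R^\times$ has $1+p^{\nu-1}R$ as its only subgroup of order $p$. Hence $K$ lies in the group $\mu$ of $(p-1)$-st roots of unity, and $\mu$-invariant functions are $K$-invariant.

Let $\pi:R\to\mathbb F_p$ be the reduction map. Directly from the definitions, $\mathcal M'=\{f:f\circ\pi\in\mathcal M\}$ is a ratio algebra for $(\mathbb F_p,\mathbb F_p^\times)$. It suffices to show that $\mathcal M'$ contains all functions, because $\delta_{-1}=1_\mu\cdot(\delta_{-1}\circ\pi)$.

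For $p=3$ this is automatic, so let $p\ge5$. For each residue $\theta$ modulo $p^2$, the set
$$\{\zeta\in\mu:(1-\zeta)^{p-1}\equiv\theta\pmod{p^2}\}$$
has its indicator in $\mathcal M$. Convolving with $1_{pR}$ shows that the indicator of its image under $\pi$ lies in $\mathcal M'$.

Suppose $\mathcal M'$ is not everything. By Corollary 2.2, the residue $(1-\zeta)^{p-1}$ then takes a single value $1+p\theta'$ on $\mu\setminus\{1\}$. So
$$(1-\zeta)^p\equiv(1+p\theta')(1-\zeta)\pmod{p^2}\qquad\text{for all }\zeta\in\mu.$$
Expand, using $\zeta^p=\zeta$ and $(-1)^j\binom pj\equiv-p/j\pmod{p^2}$. This gives
$$-\sum_{j=1}^{p-1}x^j/j=\theta'(1-x)\qquad\text{for all }x\in\mathbb F_p^\times.$$
The functions $1,x,\dots,x^{p-2}$ are linearly independent on $\mathbb F_p^\times$. Comparing coefficients of $x^2$ gives a contradiction. ∎

## 4. Finite fields

Let $K<\mathbb F_q^\times$ have index $m\ge2$, and put $\mathcal M=\mathcal M(\mathbb F_q,K)$. Corollary 2.2 does not extend to $q=p^r$, since field automorphisms can preserve $\mathcal M$. We will instead find a single $c\ne0,1$ for which $c^a$ is a class function.

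Write $a=\sum_{i=0}^{r-1}a_ip^i$ in base $p$, with positions $i$ taken modulo $r$, and set $z_i=\lambda^{p^i}$. Let $V_j$ be the space of polynomials in $\mathbb F_p[z]$ of degree at most $j$. The polynomials in $\lambda$ of degree less than $q$ then form $V_{p-1}^{\otimes r}$.

Coefficientwise products, $\tau$ and $\rho$ all act factor by factor. On one factor, $\tau$ is the substitution $z\mapsto1-z$, and $\rho z^j=z^{p-1-j}$. For a set $S$ of positions, write
$$[v,w]_S=\prod_{i\in S}v(z_i)\prod_{i\notin S}w(z_i),\qquad \mathbf e=1+z+\dots+z^{p-1}=\tau z^{p-1}.$$

Call $k$ *special* if $0<k<q-1$ and $|K|$ divides $k$. Special numbers are stable under $k\mapsto q-1-k$. They are also stable under cyclic shifts of their digits, since a shift is multiplication by $p$ modulo $q-1$.

**Lemma 4.1.** *If $\Phi(z_0,\dots,z_{r-1})\in\overline{\mathcal M}$ has degree at most $1$ in each variable, then $\Phi(1+a_0,\dots,1+a_{r-1})$ and $\Phi(-a_0,\dots,-a_{r-1})$ are class functions.*

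*Proof.* On one factor, $\tau\rho$ sends $1$ to $\sum_jz^j$ and $z$ to $\sum_j(1+j)z^j$. So the two functions are the coefficients of $\tau\rho\Phi$ and $\rho\tau\rho\Phi$. ∎

### 4.1. Odd characteristic

Call $S$ *admissible* if $[1+cz,1]_S\in\overline{\mathcal M}$ for every $c\in\mathbb F_p$. Sums of tensor powers are not tensor powers, so we produce admissible sets with a group of operators in place of linear combinations.

**Lemma 4.2.** *Let $k$ be special and have a digit in $[1,p-2]$. Let $\kappa$ be its largest digit in that range. Then $S=\{i:k_i=\kappa\}$ is admissible.*

*Proof.* On $V_j$ consider the three invertible operators
$$\tau,\qquad \Delta z^l=(-1)^l\tbinom jl z^l,\qquad \rho_jz^l=z^{j-l}.$$
Letting $j$ run over the digits of $k$ gives three elements of $\prod_j\mathrm{GL}(V_j)$. Let $\Gamma$ be the finite group they generate. It acts on $W=\bigotimes_iV_{k_i}$, through its component $k_i$ on the factor $i$.

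This action preserves $\overline{\mathcal M}\cap W$. For $\tau$ this is Proposition 2.1(2). The operator $\Delta$ is the coefficientwise product with $(1-\lambda)^k=\tau\lambda^k\in\overline{\mathcal M}$. For the reversals it is Proposition 2.1(3).

Put $\upsilon=\tau\Delta\tau\Delta^{-1}$, and let $N\le\Gamma$ be generated by the conjugates $\Delta^t\upsilon\Delta^{-t}$. Every component of $N$ is unitriangular in the monomial basis. If $p-1$ is a digit of $k$, the component on $V_{p-1}$ is trivial, because $\Delta=1$ there. On $V_\kappa$, for $1\le l\le\kappa$,
$$\Delta^t\upsilon\Delta^{-t}z^l=z^l+s_l^{\,t}\,l(s_l-1)\,z^{l-1}+(\text{lower terms}),\qquad s_l=\frac l{l-\kappa-1}.$$
Since $\kappa+1<p$, the $s_l$ are pairwise distinct and different from $0$ and $1$.

Taking the first superdiagonal is a homomorphism $N\to\mathbb F_p^\kappa$. Its image is a subspace, and the Vandermonde determinant shows that it is all of $\mathbb F_p^\kappa$. The superdiagonal map is the abelianization of the unitriangular group of $V_\kappa$. A subgroup of a nilpotent group that surjects onto the abelianization is the whole group. So $N$ maps onto that unitriangular group. Conjugating by $\rho_\kappa$ gives the opposite unitriangular group, so the image of $\Gamma$ contains $\mathrm{SL}(V_\kappa)$.

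Now take the $\kappa$-th term of the lower central series of $N$, the first term being $N$ itself. It is trivial on $V_j$ for $j<\kappa$ and for $j=p-1$, hence on every component other than $V_\kappa$. On $V_\kappa$ it is the root subgroup $z^\kappa\mapsto z^\kappa+c$.

All root subgroups are conjugate under $\mathrm{SL}(V_\kappa)$. So for each $c$ there is an element of $\Gamma$ that sends $1$ to $1+cz$ in $V_\kappa$ and is trivial on the other components. Apply it to $1\in\overline{\mathcal M}\cap W$. ∎

**Lemma 4.3.** *The positions can be partitioned into admissible sets. For each non-empty admissible $S$:*

1. *$\prod_{i\in S}\ell(a_i)$ is a class function for every affine map $\ell:\mathbb F_p\to\mathbb F_p$;*
2. *for every set $D$ of digits, $\{a:a_i\in D\text{ for all }i\in S\}$ is a union of classes.*

*Proof.* Lemma 4.1 gives (1) for $\ell(j)=1-cj$ and for $\ell(j)=-j$. Every affine map is a scalar multiple of one of these. For (2), multiply the $(p-1)$-st powers of the functions in (1) with $\ell(j)=j-d$, for $d\notin D$.

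Let $S,S'$ be admissible. The coefficientwise product with $[1+z,1]_{S'}$ shows that $S\cap S'$ is admissible. Imposing $a_i=0$ on $S'$, by (2), shows that $S\setminus S'$ is admissible. It therefore suffices to cover the positions by admissible sets.

Let $t=\lfloor m/2\rfloor$, so that $1/3\le t/m\le1/2$. The digits of the special number $k=t(q-1)/m$ form the repeating block of the base-$p$ expansion of $t/m$. Thus $k_{r-1}=\lfloor pt/m\rfloor\in[1,p-2]$. Apply Lemma 4.2 to all cyclic shifts of $k$. ∎

**Proposition 4.4.** *If $p$ is odd, then $(-1)^a$ is a class function.*

*Proof.* Fix a part $S$ of the partition in Lemma 4.3, and let
$$\mathcal N=\{v\in V_{p-1}:[v,\mathbf e]_S\in\overline{\mathcal M}\}.$$
Writing $v=\sum_jv_jz^j$, membership means that $\prod_{i\in S}v_{a_i}$ is a class function. The set $\mathcal N$ is closed under scalar multiples, coefficientwise products and $\rho$. By Lemma 4.3 it contains every polynomial with coefficients in $\{0,1\}$, and every polynomial whose coefficients are an affine function of $j$. Taking products, it contains every polynomial with at most two terms.

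It is also closed under $\tau$. Indeed, by Lemma 4.3(2) for the other parts, we may impose $a_i=p-1$ outside $S$. This turns $[v,\mathbf e]_S$ into $[v,z^{p-1}]_S$, which $\tau$ sends to $[\tau v,\mathbf e]_S$.

We claim that $\mathbf e+cz^l\in\mathcal N$ for all $c$ and $l$. Coefficientwise multiplication by this polynomial rescales the $l$-th coefficient by $1+c$. We use the identity
$$\mathbf e+cz^l=\tau\big(z^{p-1}+c(1-z)^l\big).$$
For $l=0$ the argument of $\tau$ has at most two terms, so the claim holds. Applying $\rho$ gives the case $l=p-1$.

Let $1\le l\le p-2$ and $c\ne0$, and proceed by induction on $l$. The polynomial $(-1)^lc\,(1+z+\dots+z^l+z^{p-1})$ lies in $\mathcal N$. Rescaling its coefficients in degrees $0,\dots,l-1$ and $p-1$ turns it into $z^{p-1}+c(1-z)^l$. These rescalings are already available, which proves the claim.

Consequently $\mathcal N=V_{p-1}$, and $\prod_{i\in S}(-1)^{a_i}$ is a class function. Multiply over all parts $S$ and use $a\equiv\sum_ia_i\pmod2$. ∎

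### 4.2. Characteristic two

Signs carry no information here, so we use valuations. Let $s(a)$ be the binary digit sum of the least non-negative residue of $a$ modulo $q-1$. Suppose $a$, $b$ and $a+b$ are non-zero modulo $q-1$. Stickelberger's theorem [Wa, Lemma 6.2 and Proposition 6.13] gives the $2$-adic valuation of the Jacobi sum:
$$v_2\Big(\sum_{\lambda\ne0,1}\omega(\lambda)^{-a}\omega(1-\lambda)^{-b}\Big)=s(a)+s(b)-s(a+b).\tag{4.1}$$

Let $h\ge2$ be the multiplicative order of $2$ modulo $m$. It divides $r$.

**Proposition 4.5.** *If $p=2$, the residue of $a$ modulo $2^h-1$ is a class function.*

*Proof.* The cyclic digit string of $(q-1)/m$ has least period $h$. Fix a residue class $S$ of positions modulo $h$.

For special $k$ we have $(1+\lambda)^k\in\overline{\mathcal M}$. So the numbers $a$ whose binary support lies in that of $k$ form a union of classes. The shifts of $(q-1)/m$ and their complements separate the residue classes of positions. Intersecting the supports that contain $S$ therefore shows that
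$$A=\{a:a_i=0\text{ for }i\notin S\}$$
is a union of classes.

Choose a shift $k$ of $(q-1)/m$ with digit $1$ on $S$ and digit $0$ on $S+1$. For $0\ne a\in A$, adding $a$ to $k$ modulo $q-1$ moves certain digits $1$ of $k$ forward by one position. Hence $a+k\not\equiv0$ and $s(a+k)=s(k)$.

The coefficient of $\omega^a$ in $\tau\omega^{q-1-k}\in\widehat{\mathcal M}$ is a class function. It equals the sum in (4.1) with $b=k$, divided by the odd number $q-1$. Its valuation is thus $s(a)$. It follows that each set $\{a\in A:s(a)=l\}$ is a union of classes. In other words, every elementary symmetric polynomial in $(z_i)_{i\in S}$ lies in $\overline{\mathcal M}$.

By Lemma 4.1, all coefficients of $\prod_{i\in S}(1+a_iX)\in\mathbb F_2[X]$ are class functions of $a$. So is its degree, which is the integer $\sum_{i\in S}a_i$. This holds for every $S$, and
$$a\equiv\sum_{j=0}^{h-1}2^j\sum_{i\equiv j\ (\mathrm{mod}\ h)}a_i\pmod{2^h-1}.\qquad\blacksquare$$

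*Proof of Theorem 0.6.* For odd $p$ take $c=-1$. For $p=2$ take any $c\in\mathbb F_{2^h}\setminus\mathbb F_2$. By Propositions 4.4 and 4.5, $c^a$ is a class function. Hence $\delta_c\in\mathcal M$ by Proposition 2.1(4), and Proposition 1.5(1) applies.

A Paley graph or tournament with adjacency matrix $B$ has the same magic unitaries as its scheme, whose colours are $I$, $B$ and $J-I-B$. ∎

**Remark 4.6.** For $m\ge3$, Theorem 0.6 concerns the scheme with all its colours. A single colour can have quantum symmetry: the cubes in $\mathbb F_{16}$ define the Clebsch graph, which has disjoint automorphisms [Sc1].
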